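\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\textsc{l}}
\newcommand{\vu}{\vec{u}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\EMPH}[1]{\medskip\noindent\textit{#1}.}

\numberwithin{equation}{section}

\title[A short proof of scattering for supercritical waves]{A short proof of scattering for bounded radial solutions of supercritical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Duyckaerts, Kenig and Merle: a radial solution of the focusing, energy-supercritical wave equation on $\RR^3$ whose critical Sobolev norm stays bounded is global and scatters. We show that any concentration of the solution would produce, after rescaling, a nonzero limit without radiation, and we exclude such limits with Gronwall's lemma and a monotonicity formula for an ordinary differential equation. No profile decomposition, minimal solution or channel of energy estimate is needed, and finite and infinite times of existence are treated together.
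\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $p>5$. We study real-valued radial solutions of
\begin{equation}
\label{CP}
\left\{
\begin{gathered}
\partial_t^2u-\Delta u=|u|^{p-1}u,\quad x\in\RR^3,\\
\vu(0)=(u_0,u_1)\in\HHH:=\dot H^{s_p}(\RR^3)\times\dot H^{s_p-1}(\RR^3),
\end{gathered}
\right.
\end{equation}
where $\vu=(u,\partial_tu)$ and $s_p=\frac32-\frac{2}{p-1}$. Solutions are understood in the sense of \cite[Definition 2.7]{KM11}, and $T_+$ denotes the maximal positive time of existence. We say that $u$ scatters if $T_+=+\infty$ and $\|\vu(t)-\vec v(t)\|_{\HHH}\to0$ as $t\to+\infty$ for some solution $v$ of the linear wave equation.

Our purpose is to give a short proof of the following result of Duyckaerts, Kenig and Merle \cite[Theorem 1]{DKM14}.

\begin{theo}
\label{T:main}
Let $p>5$ and let $u$ be a radial solution of \eqref{CP} such that
\begin{equation}
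\label{bounded}
\sup_{0<t<T_+}\|\vu(t)\|_{\HHH}<\infty.
\end{equation}
Then $T_+=+\infty$ and $u$ scatters.
\end{theo}

The defocusing analogue is due to Kenig and Merle \cite{KM11}. See \cite{KV11} for nonradial defocusing solutions and \cite{Sh13} for the range $3<p<5$. The proof in \cite{DKM14} starts from a minimal nonscattering solution, obtained by concentration-compactness, and from the decay estimates of \cite{KM11}. Self-similar blow-up is excluded by a Lyapunov functional. In the remaining cases, channels of energy are used to identify the solution with a singular stationary solution, which has to be constructed. Duyckaerts and Roy \cite{DR17} later showed that it is enough to assume \eqref{bounded} along a sequence of times, and Duyckaerts and Yang \cite{DY18} extended this to a larger space of data. Both works rely on profile decompositions, channels of energy and singular stationary solutions. We do not recover their improvement, since we use \eqref{bounded} at all times.

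The proof given here has three parts. First, the function $w=ru$, continued by linear waves outside $[0,T_+)$, has an incoming and an outgoing radiation field. These are two fixed functions in $L^{(p-1)/2}(\RR)$, so they disappear when we rescale $w$ around points that leave every compact subset of $\{r>0\}$. Thus every limit of such rescalings is a solution without radiation. Second, the time derivative of this limit satisfies a homogeneous Volterra equation, which forces it to vanish. The limit then solves an ordinary differential equation, and is zero because $p\neq5$. Third, it follows that $r^2|u|^{p-1}$ is small outside a compact set. The nonlinearity can then be absorbed, as a small inverse-square potential, in a linear estimate. Apart from classical analysis, we only use the basic Cauchy theory recalled in \S\ref{SSS:Cauchy}.

Several of these ideas come from earlier works. The use of the exponent $(p-1)/2$ and of integration along characteristics for $w$ goes back to \cite{KM11}, and the corresponding generalized energy was developed in \cite{DR17,DY18}. Radiation fields are due to Friedlander \cite{Fr80}. The principle that a radial solution without radiation is stationary comes from \cite{DKM13,DKM14}. The closest result to our rigidity theorem is that of Shen \cite{Sh20}, who proved this principle for $3<p<5$ using integral identities of the form \eqref{norad} below and a decay property similar to Lemma \ref{L:rays}. The idea of rescaling a solution with bounded critical norm, and of using that the limit vanishes at the final time, is familiar from the work of Escauriaza, Seregin and \v Sver\'ak \cite{ESS03} on the Navier--Stokes equations. The simplification comes from applying the radiation fields directly to locally uniform limits of the given solution, and from estimating the time derivative instead of comparing with a stationary solution.

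The paper is organized as follows. In Section \ref{S:reduction} we state the rigidity theorem, Theorem \ref{T:rigidity}, and deduce Theorem \ref{T:main} from it. Theorem \ref{T:rigidity} is proved in Section \ref{S:rigidity}.

\section{Reduction to a rigidity theorem}
\label{S:reduction}

We write $r=|x|$ and
$$
m=\frac{p-1}{2}>2,\qquad \alpha=1-\frac1m\in\Big(\frac12,1\Big),\qquad \Omega=\{(r,t):\ r>0,\ t\in\RR\}.
$$
We say that $(r,t)\to\infty$ \emph{in $\Omega$} if $(r,t)$ leaves every compact subset of $\Omega$, that is, if $r+r^{-1}+|t|\to\infty$. Note that this includes the case $r\to0$.

In terms of $w=ru$, the equation reads $\partial_t^2w-\partial_r^2w=N(w)$, where
$$N(w)=r^{1-p}|w|^{p-1}w.$$
Since $\alpha(p-1)=p-3$,
\begin{equation}
\label{boundN}
|w|\leq Ar^{\alpha}\quad\Longrightarrow\quad |N(w)|\leq A^{p-1}r^{-2}|w|\leq A^pr^{-1-1/m}.
\end{equation}
If $F$ is a Borel function on $\Omega$ with $|F|\leq Br^{-1-1/m}$, we let
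$$
J_\pm F(r,t)=\int_0^{\infty}F(r+s,t\mp s)\,ds.
$$
Then
\begin{equation}
\label{propJ}
|J_\pm F|\leq mB\,r^{-1/m},\qquad (\partial_r\mp\partial_t)J_\pm F=-F\ \text{ in }\mathcal{D}'(\Omega),
\end{equation}
and $J_\pm F$ is continuous if $F$ is continuous.

\begin{theo}
\label{T:rigidity}
Let $W\in C^1(\Omega)$. Assume that $|W|\leq Ar^\alpha$ for some $A>0$, that $\partial_rW(\cdot,0)$ and $\partial_tW(\cdot,0)$ belong to $L^m(0,\infty)$, and that, for both signs,
\begin{equation}
\label{norad}
\partial_rW\pm\partial_tW=J_\pm N(W)\quad\text{in }\Omega.
\end{equation}
Then $W(r,0)=0$ for all $r>0$.
\end{theo}

Condition \eqref{norad} says that $W$ is a solution with no incoming and no outgoing radiation. In this section we assume Theorem \ref{T:rigidity}. We use it to prove the following decay property, from which we then deduce Theorem \ref{T:main}.

\begin{prop}
\label{P:decay}
Let $u$ be as in Theorem \ref{T:main} and let $\eps>0$. There is a compact set $K\subset\Omega$ such that
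$$
r^{1/m}|u(r,t)|\leq\eps\quad\text{for all }(r,t)\in\Omega\setminus K\text{ with }0\leq t<T_+.
$$
\end{prop}

\subsection{Preliminaries}

\subsubsection{The Cauchy problem}
\label{SSS:Cauchy}
Let $q=2(p-1)$, and let $u_{\lin}$ be the solution of the linear wave equation with data $(u_0,u_1)$. We need the following standard facts (see \cite[Section 2]{KM11}).
\begin{enumerate}
\item[(a)] For every $T<T_+$, one has $\vu\in C([0,T],\HHH)$ and $u\in L^q(\RR^3\times[0,T])$, and Duhamel's formula holds on $[0,T]$.
\item[(b)] The Strichartz estimate $\|u_{\lin}\|_{L^q(\RR^3\times\RR)}\leq C\|(u_0,u_1)\|_{\HHH}$ holds.
\item[(c)] If $u\in L^q(\RR^3\times[0,T_+))$, then $T_+=+\infty$ and $u$ scatters.
\end{enumerate}

\subsubsection{Two lemmas on functions of one variable}
The first lemma is a variant of \cite[Lemma 3.2]{KM11}.

\begin{lemma}
\label{L:Sobolev}
Let $(f_0,f_1)\in\HHH$ be radial. Then $rf_0(r)=\int_0^r\partial_\rho(\rho f_0)\,d\rho$ and
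$$
\|\partial_r(rf_0)\|_{L^m(0,\infty)}+\|rf_1\|_{L^m(0,\infty)}\leq C\|(f_0,f_1)\|_{\HHH}.
$$
In particular, $|rf_0(r)|\leq Cr^\alpha\|f_0\|_{\dot H^{s_p}}$.
\end{lemma}

\begin{proof}
By density, it is enough to consider Schwartz functions. If $f$ is radial on $\RR^3$, the one-dimensional Fourier transform of $y\mapsto yf(|y|)$ is a constant multiple of $\xi\hat f(|\xi|)$. Hence $\|yf(|y|)\|_{\dot H^s(\RR)}=c\|f\|_{\dot H^s(\RR^3)}$. Since $s_p-1=\frac12-\frac1m$, the estimate follows from the Sobolev embedding $\dot H^{s_p-1}(\RR)\subset L^m(\RR)$. The last assertion follows from H\"older's inequality.
\end{proof}

\begin{lemma}
\label{L:average}
If $g\in L^m(\RR)$, then
$$
r^{-\alpha}\int_{t-r}^{t+r}|g(y)|\,dy\longrightarrow0\quad\text{as }(r,t)\to\infty\text{ in }\Omega.
$$
\end{lemma}

\begin{proof}
By H\"older's inequality, this quantity is at most $2^\alpha\|g\|_{L^m}$. We may thus assume that $g$ is bounded and supported in an interval $[-L,L]$. The quantity is then at most $C\min(r^{1-\alpha},r^{-\alpha})$, and it vanishes if $|t|>r+L$.
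\end{proof}

\subsection{Proof of the decay property}
We prove Proposition \ref{P:decay}. Let $I=[0,T_+)$.

\EMPH{Step 1: extension to all times}
By \eqref{bounded} and Lemma \ref{L:Sobolev}, we have $|u|^p\leq C|x|^{-2-1/m}$ for $t\in I$, and the right-hand side is locally integrable on $\RR^3$. By the equation, $\frac{d^2}{dt^2}\int u(t)\varphi\,dx$ is bounded on $I$ for every $\varphi\in C_0^\infty(\RR^3)$. If $T_+<\infty$, it follows that $\vu(t)$ has a limit as $t\to T_+$ in the sense of distributions, and thus weakly in $\HHH$.

Let $\tu=u$ for $t\in I$ and $\tu=u_{\lin}$ for $t<0$. If $T_+<\infty$, define $\tu$ for $t\geq T_+$ as the linear solution whose data at time $T_+$ is the above limit. Then $(\tu,\partial_t\tu)$ is bounded and weakly continuous from $\RR$ to $\HHH$. In particular it has no jump at the endpoints of $I$, and $w=r\tu$ satisfies
\begin{equation}
\label{eqw}
\partial_t^2w-\partial_r^2w=F:=\one_I(t)N(w)\quad\text{in }\mathcal{D}'(\Omega).
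\end{equation}
By Lemma \ref{L:Sobolev}, there is $A>0$ such that, for all $t\in\RR$,
\begin{equation}
\label{boundw}
\|\partial_rw(t)\|_{L^m(0,\infty)}+\|\partial_tw(t)\|_{L^m(0,\infty)}\leq A,\qquad |w(r,t)|\leq Ar^\alpha.
\end{equation}
Moreover,
\begin{equation}
\label{Holder}
|w(r,t)-w(r',t')|\leq A|r-r'|^\alpha+3A|t-t'|^\alpha.
\end{equation}
For $t=t'$, this is H\"older's inequality. If $h=|t-t'|>0$, then $\|w(t)-w(t')\|_{L^m}\leq Ah$, so that $|w(\rho,t)-w(\rho,t')|\leq Ah^\alpha$ for some $\rho\in[r,r+h]$. Together with the case of equal times, this gives \eqref{Holder}.

On each component of $\RR\setminus I$, $w$ solves the linear equation, and d'Alembert's formula gives $w(r,t)=\int_{t-r}^{t+r}g(y)\,dy$ for some $g\in L^m(\RR)$. Indeed, if $(w_0,w_1)$ are the data at the endpoint of the component, extended as odd functions, then $g$ is a translate of $\frac12(w_0'+w_1)$. By Lemma \ref{L:average},
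\begin{equation}
\label{outsideI}
\one_{\RR\setminus I}(t)\,r^{-\alpha}w(r,t)\longrightarrow0\quad\text{as }(r,t)\to\infty\text{ in }\Omega.
\end{equation}

\EMPH{Step 2: radiation fields}
We show that there exist $g_\pm\in L^m(\RR)$ such that
\begin{equation}
\label{radiation}
\partial_rw\pm\partial_tw=g_\pm(t\pm r)+J_\pm F\quad\text{a.e. in }\Omega.
\end{equation}
By \eqref{boundN}, $|F|\leq A^pr^{-1-1/m}$. By \eqref{propJ} and \eqref{eqw}, the function $\partial_rw\pm\partial_tw-J_\pm F$, which is in $L^m_{\loc}(\Omega)$, is annihilated by $\partial_r\mp\partial_t$. This gives \eqref{radiation} with $g_\pm\in L^m_{\loc}(\RR)$.

Fix $L>0$. For almost every $t$ with $\mp t>L$, we may take the $L^m$ norm of \eqref{radiation} over $r\in(|t|-L,|t|+L)$. By \eqref{propJ} and \eqref{boundw},
$$
\|g_\pm\|_{L^m(-L,L)}\leq A+mA^p\Big(\frac{2L}{|t|-L}\Big)^{1/m}.
$$
Letting $|t|\to\infty$ and then $L\to\infty$, we obtain $\|g_\pm\|_{L^m(\RR)}\leq A$.

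\EMPH{Step 3: rescaling}
Suppose that the proposition is false. Since $r^{1/m}u=r^{-\alpha}w$ for $t\in I$, there is a sequence $(r_n,t_n)\to\infty$ in $\Omega$ such that $r_n^{-\alpha}|w(r_n,t_n)|>\eps$. Let
$$
w_n(r,t)=r_n^{-\alpha}w(r_nr,t_n+r_nt),\qquad g_{\pm,n}(y)=r_n^{1/m}g_\pm(t_n+r_ny).
$$
The functions $w_n$ satisfy \eqref{boundw} and \eqref{Holder} with the same constant $A$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly in $\Omega$ to a continuous function $W$, with
$$|W|\leq Ar^\alpha,\qquad |W(1,0)|\geq\eps.$$
Rescaling \eqref{radiation}, we get
\begin{equation}
\label{radiation_n}
\partial_rw_n\pm\partial_tw_n=g_{\pm,n}(t\pm r)+J_\pm F_n,\qquad F_n=N\big(\one_I(t_n+r_nt)\,w_n\big).
\end{equation}

We pass to the limit in \eqref{radiation_n}. For fixed $(r,t)\in\Omega$, the point $(r_nr,t_n+r_nt)$ tends to infinity in $\Omega$. Hence, by Lemma \ref{L:average}, for every $L>0$,
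$$
\int_{-L}^{L}|g_{\pm,n}(y)|\,dy=r_n^{-\alpha}\int_{t_n-Lr_n}^{t_n+Lr_n}|g_\pm(y)|\,dy\longrightarrow0.
$$
For the same reason, \eqref{outsideI} shows that $\one_I(t_n+r_nt)\,w_n\to W$ pointwise, and thus $F_n\to N(W)$ pointwise. Since $|F_n|\leq A^pr^{-1-1/m}$, dominated convergence yields
$$
\partial_rw_n\pm\partial_tw_n\longrightarrow J_\pm N(W)\quad\text{in }L^1_{\loc}(\Omega).
$$
Thus \eqref{norad} holds in the sense of distributions. Its right-hand side is continuous, so $W\in C^1(\Omega)$.

Along a further subsequence, the first derivatives of $w_n$ converge almost everywhere to those of $W$. By Fatou's lemma, $W$ satisfies the $L^m$ bound in \eqref{boundw} for almost every $t$. By the continuity of its derivatives and Fatou's lemma again, it does so for every $t$, in particular for $t=0$. Theorem \ref{T:rigidity} now gives $W(1,0)=0$, a contradiction. \qed

\subsection{From decay to scattering}
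We prove Theorem \ref{T:main}. Fix $T<T_+$ and denote by $\|\cdot\|_T$ the norm of $L^q(\RR^3\times[0,T])$. Let $G=|u|^{p-1}u$ for $0\leq t\leq T$, and $G=0$ for $t<0$. For radial functions, Duhamel's formula takes the form
$$
(u-u_{\lin})(r,t)=\frac1{2r}\int_0^\infty\int_{|r-\rho|}^{r+\rho}\rho\,G(\rho,t-\tau)\,d\tau\,d\rho,\qquad 0\leq t\leq T.
$$
The inner integral is over an interval of length $2\min(r,\rho)$. Thus, letting $k(\rho)=\rho^2\|G(\rho,\cdot)\|_{L^q(0,T)}$, we get by Minkowski's inequality
$$
\|(u-u_{\lin})(r,\cdot)\|_{L^q(0,T)}\leq\int_0^\infty\frac{k(\rho)}{\max(r,\rho)}\,d\rho=\int_0^\infty\frac{k(\sigma r)}{\max(1,\sigma)}\,d\sigma.
$$
The norm of $r\mapsto k(\sigma r)$ in $L^q(r^2dr)$ is $\sigma^{-3/q}$ times that of $k$. Using Minkowski's inequality once more, we obtain the Hardy-type estimate
\begin{equation}
\label{Hardy}
\|u-u_{\lin}\|_T\leq C_0\big\|r^2|u|^p\big\|_T,\qquad C_0=\int_0^\infty\frac{\sigma^{-3/q}}{\max(1,\sigma)}\,d\sigma,
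\end{equation}
where $C_0$ is finite because $q>3$.

Since $r^2|u|^{p-1}=(r^{1/m}|u|)^{p-1}$, Proposition \ref{P:decay} provides a compact set $K\subset\Omega$, independent of $T$, outside which $C_0r^2|u|^{p-1}\leq\frac12$. On $K$ we use the bound $r^2|u|^p\leq A^pr^{-1/m}$, which follows from \eqref{boundw}. Then \eqref{Hardy} gives
$$
\|u\|_T\leq\|u_{\lin}\|_{L^q(\RR^3\times\RR)}+\frac12\|u\|_T+C_0A^p\Big(4\pi\iint_Kr^{2-q/m}\,dr\,dt\Big)^{1/q}.
$$
By (a), $\|u\|_T$ is finite and the second term on the right can be absorbed. By (b), we obtain a bound on $\|u\|_T$ which does not depend on $T<T_+$. The theorem follows from (c). \qed

\begin{remark}
One also recovers the rigidity theorem for radial solutions with the compactness property \cite[Theorem 2]{DKM14}. Assume that $\{\vu(t):0\leq t<T_+\}$ is precompact in $\HHH$ up to scaling. By Theorem \ref{T:main}, $u$ scatters to a linear solution $v$, and by Proposition \ref{P:decay}, $\sup_rr^{1/m}|u(r,t)|\to0$ as $t\to+\infty$. This supremum is a continuous, scale-invariant norm on the radial functions of $\dot H^{s_p}$, so compactness gives $\|u(t)\|_{\dot H^{s_p}}\to0$. By equipartition of energy, $\|v(t)\|^2_{\dot H^{s_p}}\to\frac12\|\vec v(0)\|^2_{\HHH}$. Hence $v=0$, and $u=0$ by the small data theory.
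\end{remark}

\section{Proof of the rigidity theorem}
\label{S:rigidity}

Throughout this section, $W$ is as in Theorem \ref{T:rigidity}. By \eqref{boundN}, \eqref{propJ} and \eqref{norad},
\begin{equation}
\label{eqW}
\partial_t^2W-\partial_r^2W=N(W)\ \text{ in }\mathcal{D}'(\Omega),\qquad |\partial_tW|\leq mA^pr^{-1/m}.
\end{equation}
Since $W(r,0)\to0$ as $r\to0$, we have by Lemma \ref{L:average}
\begin{equation}
\label{data}
\begin{gathered}
|W(r,0)|\leq\delta(r):=\int_0^r\big(|\partial_rW(\rho,0)|+|\partial_tW(\rho,0)|\big)\,d\rho,\\
\lim_{r\to0}r^{-\alpha}\delta(r)=\lim_{r\to\infty}r^{-\alpha}\delta(r)=0.
\end{gathered}
\end{equation}
We first propagate this decay to the region $|t|<r$. We then show that $W$ does not depend on time in this region, and conclude by an argument on the stationary equation.

\subsection{Decay outside the light cone}

\begin{lemma}
\label{L:rays}
For every $\theta\in(-1,1)$, $R^{-\alpha}W(R,\theta R)\to0$ as $R\to\infty$.
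\end{lemma}

\begin{proof}
The assumptions on $W$ are invariant under $t\mapsto-t$, so we may take $\theta\geq0$. Consider the triangle
$$D=\{(r,t):\ t\geq0,\ |r-R|+t\leq\theta R\},$$
on which $(1-\theta)R\leq r\leq2R$. For $(r,t)\in D$, d'Alembert's formula reads
\begin{multline*}
W(r,t)=\frac{W(r+t,0)+W(r-t,0)}{2}+\frac12\int_{r-t}^{r+t}\partial_tW(\rho,0)\,d\rho\\
+\frac12\int_0^t\int_{|\rho-r|\leq t-\tau}N(W)(\rho,\tau)\,d\rho\,d\tau,
\end{multline*}
and only involves points of $D$. The first two terms on the right are together bounded by $\delta(2R)$. Let $\mu(t)$ be the maximum of $|W(\cdot,t)|$ on the section of $D$ at time $t$. These sections have length at most $2R$, so \eqref{boundN} gives
$$
\mu(t)\leq\delta(2R)+\frac{A^{p-1}}{(1-\theta)^2R}\int_0^t\mu(\tau)\,d\tau,\qquad0\leq t\leq\theta R.
$$
By Gronwall's lemma, $|W(R,\theta R)|\leq\delta(2R)\exp\big(A^{p-1}(1-\theta)^{-2}\big)$. We conclude by \eqref{data}.
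\end{proof}

\subsection{Vanishing of the time derivative}

\begin{lemma}
\label{L:stationary}
If $|t|\leq r$, then $\partial_tW(r,t)=0$.
\end{lemma}

\begin{proof}
Subtracting the two identities in \eqref{norad}, we obtain
\begin{equation}
\label{Volterra}
\begin{aligned}
\partial_tW(r,t)&=\frac12\int_r^\infty\Big[N(W)\big(\rho,t-(\rho-r)\big)-N(W)\big(\rho,t+(\rho-r)\big)\Big]\,d\rho\\
&=-\frac p2\int_r^\infty\int_{|\tau-t|\leq\rho-r}\rho^{1-p}\big(|W|^{p-1}\partial_tW\big)(\rho,\tau)\,d\tau\,d\rho.
\end{aligned}
\end{equation}
Define the continuous functions
\begin{gather*}
\phi(\rho)=\max_{|\tau|\leq\rho}|\partial_tW(\rho,\tau)|,\\
\eta(\rho)=\frac p2\,\rho^{2-p}\int_{-\rho}^{\rho}|W(\rho,\tau)|^{p-1}\,d\tau=\frac p2\int_{-1}^1\big|\rho^{-\alpha}W(\rho,\theta\rho)\big|^{p-1}\,d\theta.
\end{gather*}
The function $\eta$ is bounded. By Lemma \ref{L:rays} and dominated convergence, $\eta(\rho)\to0$ as $\rho\to\infty$.

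If $|t|\leq r$, then $|\tau|\leq\rho$ on the domain of integration in \eqref{Volterra}. Hence
$$
\phi(r)\leq\Phi(r):=\int_r^\infty\eta(\rho)\phi(\rho)\,\frac{d\rho}{\rho},
$$
and $\Phi(r)\leq Cr^{-1/m}$ by \eqref{eqW}. Since $\Phi'=-\eta\phi/r\geq-\eta\Phi/r$, the nonnegative function
$$
r\longmapsto\Phi(r)\exp\Big(\int_1^r\eta(\rho)\,\frac{d\rho}{\rho}\Big)
$$
is nondecreasing on $(0,\infty)$. As $\eta\to0$, the exponential is $O(r^{1/(2m)})$ for large $r$, so this function tends to $0$ at infinity. It is therefore identically zero, and so is $\phi$.
\end{proof}

\subsection{Conclusion}
Let $Z(r)=W(r,0)$. By Lemma \ref{L:stationary}, $W(r,t)=Z(r)$ in the open set $|t|<r$. By \eqref{eqW}, $Z$ is a $C^2$ solution of
$$Z''+r^{1-p}|Z|^{p-1}Z=0\quad\text{on }(0,\infty).$$
The classical Emden--Fowler change of variables $Z(r)=r^\alpha y(\log r)$ transforms this equation into
$$
y''+(2\alpha-1)y'-\alpha(1-\alpha)y+|y|^{p-1}y=0\quad\text{on }\RR.
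$$
Consequently, the function
$$
H=\frac12(y')^2-\frac{\alpha(1-\alpha)}2y^2+\frac{|y|^{p+1}}{p+1}
$$
satisfies
$$
H'=-(2\alpha-1)(y')^2=-\frac{p-5}{p-1}(y')^2.
$$
By \eqref{data}, $y(s)\to0$ as $s\to\pm\infty$. Furthermore,
$$
\int_{\RR}|y'+\alpha y|^m\,ds=\int_0^\infty|Z'|^m\,dr<\infty.
$$
Thus $(y,y')\to(0,0)$, and hence $H\to0$, along a sequence tending to $+\infty$ and along a sequence tending to $-\infty$. Being monotone, $H$ vanishes identically. Since $p\neq5$, it follows that $y'=0$, and then $y=0$. This proves Theorem \ref{T:rigidity}, and with it Theorem \ref{T:main}. \qed

\begin{remark}
The sign of the nonlinearity was never used, so the same argument gives the defocusing theorem of \cite{KM11}. For $p=5$, the function $H$ is constant and the last step fails, as it must: $Z(r)=r(1+r^2/3)^{-1/2}$ is then a stationary solution with $Z'\in L^2(0,\infty)$.
\end{remark}

\end{document}
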